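\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{SPACE-LAG SYNCHRONIZATION OF MUTUALLY COUPLED THOMAS OSCILLATORS: EXACT THRESHOLDS AND COEXISTING CHIRAL LIMIT CYCLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an analytical theory of the spatially separated swirling motion that Vijayan and Ganguli found numerically in two sinusoidally coupled Thomas oscillators. For every damping $0<b\le 1/5$, every connected network of $N\ge2$ oscillators and all large couplings $c$, we prove that at least a constant times $c^{N-1}$ stable space-lag limit cycles coexist. Their basins fill a fraction of the attracting region that stays bounded away from zero. For two oscillators, the two loops of each of these cycles are exact mirror images and cannot be superimposed, while the fraction of initial states that synchronize completely is $O(1/c)$. We also find necessary and sufficient conditions for a pair to synchronize from every initial state. With linear coupling the condition is $(b+2c)b^2\ge1$. With sinusoidal coupling it is a scalar inequality that fails for every $c$ when $b\le2/\pi$. At $b=0.18$, where space lag was reported only as a transient, we prove that a stable space-lag cycle exists near $c=0.72$.
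\end{abstract}

\maketitle

\section{\label{sc1}INTRODUCTION}

Coupled units often have several ways of moving together, and the initial state decides among them. A simulation shows the few states that its initial conditions reach. It cannot tell how many others exist, or whether a long-lived state lasts forever. These questions matter most when the interaction is periodic in an unbounded variable, because units that are far apart can then act on each other as if they were close.

A convenient unit for such a study is the cyclic feedback flow of Thomas \cite{thomas},
\begin{equation}
\dot x=-bx+\sin y,\qquad \dot y=-by+\sin z,\qquad \dot z=-bz+\sin x ,
\label{thomas}
\end{equation}
with damping $b>0$. Its chaotic regimes are described in \cite{sprott}. Vijayan and Ganguli \cite{vg} simulated two such oscillators, coupled through $x$, at $b=0.18$ and $b=0.1998$. With linear coupling they found complete synchronization (CS) above $c\approx0.49$ and $c\approx0.35$ respectively, and no multistability. With sinusoidal coupling and $c\gtrsim0.6$ they also found \emph{space lag}, in which the oscillators swirl on two separated loops that resemble a chiral pair. This state appeared to be transient at $b=0.18$ and permanent at $b=0.1998$. Clusters and chimeras in larger networks were studied numerically in \cite{basios,vgnet}. The analytical work closest to the problem gives sufficient conditions, either for synchronization of diffusively coupled cyclic feedback systems \cite{scardovi,hamadeh} or for convergence to equilibrium of linearly interconnected Thomas systems \cite{angeli}. We know of no earlier proof that space-lag cycles exist, and of no estimate of their number.

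In this work we prove that they exist and that their number is unbounded. The main result, Theorem~\ref{main}, gives at least $\gamma c^{N-1}$ coexisting stable cycles on any connected network, for all $b\le1/5$ and all large $c$. This range of damping contains both values used in \cite{vg}. For a pair, the theorem also establishes chirality. Theorems~\ref{lin} and \ref{sin} determine exactly when a pair synchronizes from all initial states. No simulation is used, and the decimals in the proofs are values of elementary functions.

Several ideas are borrowed. A sinusoidal force competing with a linear restoring force produces a ladder of wells, as in the flux states of an rf SQUID \cite{likharev}. Periodic nonlinearities are known to replicate attractors \cite{li}. Locked states of sinusoidal networks and their integer labels are familiar from the Kuramoto model \cite{dorfler,delabays}. Half-period symmetry of cycles is standard in equivariant dynamics \cite{gs}. The point to be added here is that the wells carry different dynamics, and that a fixed proportion of them carry a stable oscillation.

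The paper is arranged as follows. Section~\ref{sc2} introduces the coupled system and its antisymmetric states. Section~\ref{sc3} treats linear coupling and Section~\ref{sc4} treats sinusoidal coupling. Section~\ref{sc5} compares the results with the numerical observations and states their limits.

\section{\label{sc2}Coupled Thomas System and Antisymmetric States}

The pair $X_i=(x_i,y_i,z_i)$, $i=1,2$, obeys
\begin{equation}
\begin{split}
\dot x_{1,2}&=-bx_{1,2}+\sin y_{1,2}+c\,f(x_{2,1}-x_{1,2}),\\
\dot y_{1,2}&=-by_{1,2}+\sin z_{1,2},\qquad
\dot z_{1,2}=-bz_{1,2}+\sin x_{1,2},
\end{split}
\label{pair}
\end{equation}
where $c\ge0$ and $f(u)=u$ or $f(u)=\sin u$. Put $m=(X_1+X_2)/2$, $d=(X_1-X_2)/2$ and $G(u)=bu+cf(2u)$. Then
\begin{equation}
\begin{aligned}
\dot m_x&=-bm_x+\sin m_y\cos d_y,&\qquad \dot d_x&=-G(d_x)+\cos m_y\sin d_y,\\
\dot m_y&=-bm_y+\sin m_z\cos d_z,& \dot d_y&=-bd_y+\cos m_z\sin d_z,\\
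\dot m_z&=-bm_z+\sin m_x\cos d_x,& \dot d_z&=-bd_z+\cos m_x\sin d_x.
\end{aligned}
\label{md}
\end{equation}
All solutions are bounded for $t\ge0$. CS means $d\to0$, and \emph{global} CS means CS for every initial state. The equations commute with the map $S:(X_1,X_2)\mapsto(-X_2,-X_1)$, which reverses $m$ and fixes $d$.

The point $m=0$, $d=(\xi,\eta,\zeta)$ is an equilibrium exactly when
\begin{equation}
b\zeta=\sin\xi,\qquad b\eta=\sin\zeta,\qquad G(\xi)=\sin\eta .
\label{eq}
\end{equation}
Equivalently $G(\xi)=\Phi(\xi)$, where
\[
\Phi(u)=\Psi(\sin u),\qquad \Psi(s)=\sin\!\big(b^{-1}\sin(s/b)\big).
\]
At such a point the linearization splits into an $m$ block and a $d$ block. Their characteristic polynomials are
\begin{equation}
(\lambda+b)^3-\Gamma,\qquad(\lambda+A)(\lambda+b)^2-\Gamma,
\label{char}
\end{equation}
where $\Gamma=\cos\xi\cos\eta\cos\zeta$ and $A=G'(\xi)$.

Since $\Phi$ is bounded and $G(u)\to\infty$, an equilibrium with $\xi>0$ exists unless
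\begin{equation}
G(u)>\Phi(u)\quad\text{for all }u>0 .
\label{crit}
\end{equation}
Thus Equation~(\ref{crit}) is necessary for global CS. Comparing slopes at $u=0$ shows that, for either coupling, it implies
\begin{equation}
b+2c\ge b^{-2}.
\label{slope}
\end{equation}

For sufficiency we use a variant of the fluctuation lemma \cite{hirsch}.

\begin{lemma}\label{fl}
Let $u$ be a bounded solution of $\dot u=-G(u)+h(t)$, where $G$ is any continuous function, and let $M=\limsup|h|$. Then $|G(v)|\le M$ for every $v\in[\liminf u,\limsup u]$.
\end{lemma}

\begin{proof}
Suppose $G(v)>M$. For some $\epsilon>0$ and all late times, $\dot u\le-\epsilon$ whenever $|u-v|\le\epsilon$. Since $v$ is a limit point of $u$, the solution enters this interval at a late time. It leaves through the lower end and cannot return. Hence $\limsup u\le v-\epsilon$, a contradiction. The case $G(v)<-M$ is symmetric.
\end{proof}

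Let $I=[\liminf d_x,\limsup d_x]$ and $s=\max_I|\sin|$. Applying the lemma to the three $d$ equations gives
\begin{equation}
b\limsup|d_z|\le s,\qquad b\limsup|d_y|\le\limsup|\sin d_z|,\qquad
\max_I|G|\le\limsup|\sin d_y| .
\label{chain}
\end{equation}
In particular, $I=\{0\}$ implies CS.

\section{\label{sc3}Coupled Thomas System With Linear Coupling}

\subsection{Linear coupling with arbitrary $b$}

Here the usual small-gain bound turns out to be exact.

\begin{theorem}\label{lin}
For $f(u)=u$, global CS holds if and only if $(b+2c)b^2\ge1$.
\end{theorem}

\begin{proof}
Necessity is Equation~(\ref{slope}). Conversely, suppose that $d_{\max}=\limsup|d_x|>0$. Then $s<d_{\max}$, and Equation~(\ref{chain}) gives $(b+2c)d_{\max}\le s/b^2<d_{\max}/b^2$. Hence $(b+2c)b^2<1$.
\end{proof}

\subsection{Linear coupling with $b=0.18$ and $b=0.1998$}

The exact thresholds are $c\approx15.34$ and $c\approx12.43$, more than thirty times the numerical ones. Stable states that compete with CS occur in between. To see this, take
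\[
\eta=\frac\pi2,\qquad\zeta=\pi-\arcsin\frac{\pi b}{2},\qquad\xi=\arcsin(b\zeta),\qquad c=\frac{1/\xi-b}{2}.
\]
These values solve Equation~(\ref{eq}) and give $\Gamma=0$. By Equation~(\ref{char}), the only eigenvalues are $-b$ and $-b-2c$. This equilibrium and its image under exchange of the oscillators are therefore exponentially stable, and both persist for nearby $c$. The coupling is $c\approx0.836$ for $b=0.18$ and $c\approx0.735$ for $b=0.1998$. So the linearly coupled pair is multistable above the CS thresholds reported in \cite{vg}.

\section{\label{sc4}Coupled Thomas System With Nonlinear Coupling}

From now on $f(u)=\sin u$, so that $G(u)=bu+c\sin2u$. We also consider the network
\begin{equation}
\dot x_i=-bx_i+\sin y_i+c\sum_{j=1}^Na_{ij}\sin(x_j-x_i),\qquad
\dot y_i=-by_i+\sin z_i,\qquad\dot z_i=-bz_i+\sin x_i ,
\label{net}
\end{equation}
where the weights $a_{ij}=a_{ji}\ge0$ define a connected graph. The pair is the case $N=2$, $a_{12}=1$. Write $m_x=N^{-1}\sum_ix_i$ and $D_i=\sum_ja_{ij}$. The set
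\[
K_c=\big\{\,|m_x|,|y_i|,|z_i|\le1/b,\quad|x_i-m_x|\le(2+cD_i)/b\quad\text{for all }i\,\big\}
\]
is forward invariant and attracts all solutions. Its volume is $O(c^{N-1})$ as $c\to\infty$.

\subsection{Complete synchronization of the pair}

\begin{theorem}\label{sin}
Global CS holds if and only if
\[
bu+c\sin2u>\sin\!\big(b^{-1}\sin(b^{-1}\sin u)\big)\quad\text{for all }u>0 .
\]
If $b\le2/\pi$, no $c\ge0$ satisfies this condition.
\end{theorem}

\begin{proof}
The condition is Equation~(\ref{crit}), which is necessary. Assume that it holds. We first show that $b>2/\pi$. By Equation~(\ref{slope}),
\[
G(3\pi/4)=\frac{3\pi b}{4}-c\le\Big(\frac{3\pi}{4}+\frac12\Big)b-\frac1{2b^2},
\]
and the right side increases with $b$. For $b\le0.46$ it is below $-1$, hence below $\Phi(3\pi/4)$. For $0.46\le b\le2/\pi$ it is below $0.59$. In that range $1/(\sqrt2b)\in[1.11,1.54]$, so $b^{-1}\sin(1/(\sqrt2b))\in[1.40,2.18]$ and $\Phi(3\pi/4)>0.8$. Both cases contradict Equation~(\ref{crit}).

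Thus $1/b<\pi/2$, and Equation~(\ref{chain}) gives $\max_I|G|\le\Psi(s)$. Choose $v\in I$ with $|\sin v|=s$. If $v\ne0$, write $|v|=v'+\pi j$ with $v'\in(0,\pi]$ and an integer $j\ge0$. Then $\sin v'=s$ and
\[
G(v')=G(|v|)-\pi bj\le\Psi(s)=\Phi(v'),
\]
contrary to Equation~(\ref{crit}). So $v=0$ and $s=0$, which forces $I=\{0\}$.
\end{proof}

\subsection{The lag index of the pair}

Partition the line into $J_0=[-\pi/4,\pi/4]$ and, for $k\ge1$, the intervals $J_k=(\pi k-3\pi/4,\pi k+\pi/4]$ and $J_{-k}=-J_k$.

\begin{theorem}\label{index}
Let $c\ge1$.
\begin{enumerate}
\item[(i)] Every solution has a \emph{lag index} $k\in\mathbb Z$ such that $d_x\in J_k$ for all large $t$. It satisfies $|k|\le(c+1)/(\pi b)+3/4$.
\item[(ii)] If $|k|<(c-1)/(\pi b)+1/4$, the slab $|d_x-\pi k|\le\pi/4$ is forward invariant. Hence, for fixed $b$, the number of indices realized on open sets is $2c/(\pi b)+O(1)$.
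\item[(iii)] Fix $k$ and let $c\to\infty$. In this slab $\limsup|d-(\pi k,0,0)|=O(1/c)$. Up to errors $O(c^{-2})$, the mean eventually obeys Equation~(\ref{thomas}) with $\sin x$ replaced by $(-1)^k\sin x$.
\item[(iv)] If $c>1+3\pi b/4$, the initial states leading to CS occupy at most the fraction $3\pi b/[4(c+2)]$ of $K_c$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $|\dot d_x+G(d_x)|\le1$, and $G(\pi j+\pi/4)>1$ for $j\ge0$. So $|d_x|$ crosses these levels only downward, and $d_x$ eventually stays in one $J_k$. Lemma~\ref{fl} gives $b|v|-c\le1$ for $v\in I$, which proves (i).

For $k\ge1$ the hypothesis of (ii) says that $G(\pi k-\pi/4)<-1$. The flow therefore enters the slab through both faces. Negative $k$ is symmetric, and $k=0$ follows from the first paragraph.

In the slab, Lemma~\ref{fl} gives $c|\sin2v|\le1+b|v|$ on $I$, so $v-\pi k=O(1/c)$. Equation~(\ref{chain}) then bounds $d_z$ and $d_y$ by $O(1/c)$. Substitution in the $m$ equations proves (iii).

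Under the hypothesis of (iv), $G(3\pi/4)<-1$, so the set $|d_x|\ge3\pi/4$ is forward invariant. Since $d_x$ ranges over $|d_x|\le(c+2)/b$ in the box $K_c$, the bound follows.
\end{proof}

\subsection{Onset of swirling motion}

We use the Hopf theorem in the following form \cite{kuznetsov}. Suppose that a simple pair of eigenvalues of an equilibrium crosses the imaginary axis at $\pm i\omega$ with nonzero speed, and that the other eigenvalues have negative real parts. Let $q$ and $\ell$ be right and left eigenvectors for $i\omega$, with $\ell\cdot q=1$. The dot denotes the bilinear product throughout. Expand the deviation from equilibrium as
\begin{equation}
(aq\,e^{i\omega t}+\text{c.c.})+|a|^2\delta^{(0)}+(a^2\delta^{(2)}e^{2i\omega t}+\text{c.c.})+O(|a|^3),
\label{exp}
\end{equation}
where $\delta^{(0)}$ and $\delta^{(2)}$ solve the equations at second order. Let $R$ be the coefficient of $a|a|^2e^{i\omega t}$ in the nonlinear terms. If $\operatorname{Re}(\ell\cdot R)<0$, the bifurcation is supercritical: on the unstable side there is a unique small cycle, it is exponentially stable, and it has the expansion~(\ref{exp}) with a slightly shifted frequency.

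We need two cases. The \emph{free case} is Equation~(\ref{md}) itself, and there we set $w=0$. In the \emph{frozen case}, $d_x$ is held at a value $\xi$, and for a weight $0\le w<1$ the $m_x$ equation is replaced by
\begin{equation}
\dot m_x=-bm_x+(1-w)\sin m_y\cos d_y+w\sin y_0,\qquad
\dot y_0=-by_0+\sin z_0,\qquad\dot z_0=-bz_0+\sin m_x .
\label{frozen}
\end{equation}
The variables $y_0,z_0$ are omitted when $w=0$. The frozen system has the equilibrium $m=0$, $y_0=z_0=0$, $d_z=\zeta$, $d_y=\eta$ given by the first two relations of Equation~(\ref{eq}). Its eigenvalues are $-b$ and the roots of
\[
(\lambda+b)^3=g,\qquad g=w+(1-w)\Gamma .
\]
In both cases this cubic has the roots $\pm i\omega$ and $-3b$ when $g=-8b^3$. Here $\omega=\sqrt3\,b$, so $b+i\omega=2be^{i\pi/3}$. The $m$ components of the critical eigenvector are
\begin{equation}
q_x=1,\qquad q_z=\rho_ze^{-i\pi/3},\qquad q_y=\rho_ye^{-2i\pi/3},\qquad
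\rho_z=\rho\cos\xi,\quad\rho_y=\rho^2\cos\xi\cos\zeta,\quad\rho=\frac1{2b}.
\label{q}
\end{equation}
The $d$ components vanish. The $(y_0,z_0)$ components, written $q^0_y,q^0_z$, are given by the same formulas with $\xi=\zeta=0$.

\begin{lemma}\label{hopf}
Let $g=-8b^3$, and in the free case let $A>b$. For $n=0,2$, the vector $\delta^{(n)}$ has only $d$ components, and they solve
\begin{equation}
(A+in\omega)\delta_x=\cos\eta\,\delta_y+r_x,\qquad
(b+in\omega)\delta_y=\cos\zeta\,\delta_z+r_y,\qquad
(b+in\omega)\delta_z=\cos\xi\,\delta_x+r_z .
\label{delta}
\end{equation}
Here $(r_x,r_y,r_z)=-(Q_y\sin\eta,\,Q_z\sin\zeta,\,Q_x\sin\xi)$, with $Q_j=|q_j|^2$ for $n=0$ and $Q_j=q_j^2/2$ for $n=2$. In the frozen case the first equation is replaced by $\delta_x=0$. Put $(t_x,t_y,t_z)=(\tan\xi,\tan\eta,\tan\zeta)$ and
\[
\Lambda_j=-\frac{|q_j|^2}{2}-t_j\Big(\delta_j^{(0)}+\delta_j^{(2)}\frac{\bar q_j}{q_j}\Big),\qquad
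L=\operatorname{Re}\Big(e^{i\pi/3}\sum_j\Lambda_j\Big),\qquad
L_0=-\frac{1+\rho^2+\rho^4}{4}.
\]
Then, with $\kappa=(1-w)\Gamma/g$,
\[
\operatorname{Re}(\ell\cdot R)=\frac{2b}{3}\big[\kappa L+(1-\kappa)L_0\big].
\]
\end{lemma}

\begin{proof}
For a component $u$ of $m$, and the matching component $d^*+\delta$ of $d$, we have
\begin{align*}
\cos u\,\sin(d^*+\delta)&=\sin d^*+\delta\cos d^*-\tfrac12u^2\sin d^*+\cdots,\\
\sin u\,\cos(d^*+\delta)&=\cos d^*\big(u-\tfrac16u^3-u\,\delta\tan d^*\big)+\cdots,
\end{align*}
where the omitted terms are of order at least four in $a$. The first line gives Equation~(\ref{delta}). By the second line, each resonant cubic term equals the corresponding linear term multiplied by $\Lambda_j$. In the branch through $z_0$ and $y_0$ the factors are $\Lambda_j^0=-|q_j^0|^2/2$, with $q_x^0=1$.

Direct substitution shows that $\ell$ has the component $1/3$ on $m_x$, the components $\kappa/(3q_j)$ on $m_y,m_z$, and the components $(1-\kappa)/(3q_j^0)$ on $y_0,z_0$. Its $d$ components vanish. Therefore
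\[
\ell\cdot R=\frac{b+i\omega}{3}\Big[\kappa\sum_j\Lambda_j+(1-\kappa)\sum_j\Lambda_j^0\Big].
\]
Taking real parts gives the result.
\end{proof}

\subsection{Strong nonlinear coupling with $b\le1/5$}

The total torsion of a closed space curve with nonvanishing curvature is
\begin{equation}
\mathcal T=\oint\frac{(X'\times X'')\cdot X'''}{|X'\times X''|^2}\,|X'|\,d\vartheta .
\label{torsion}
\end{equation}
It does not depend on the parametrization or the direction of travel. Rotations and translations preserve it, and reflections reverse its sign. A loop with $\mathcal T\ne0$ is therefore chiral.

\begin{theorem}\label{main}
Fix $0<b\le1/5$ and a connected network of $N\ge2$ oscillators. There are $\gamma>0$ and $c_0$ such that the following hold for every $c\ge c_0$.
\begin{enumerate}
\item[(i)] Equation~(\ref{net}) has at least $\gamma c^{N-1}$ exponentially stable limit cycles. They carry distinct nonzero labels $k\in\mathbb Z^N$, with $\sum_ik_i=0$, such that
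\[
|x_i(t)-x_j(t)-2\pi(k_i-k_j)|<1/4\quad\text{for all }i,j,t .
\]
\item[(ii)] Their basins fill at least the fraction $\gamma$ of $K_c$.
\item[(iii)] For the pair, each of these cycles satisfies $X_2(t)=-X_1(t+T/2)$, where $T$ is its period. The two loops have opposite nonzero total torsions. They are thus exact mirror images, and no rotation and translation carries one onto the other.
\end{enumerate}
\end{theorem}

Only $O(c^{N-1})$ labels are compatible with $K_c$, so the number of labels in (i) has the largest possible order.

\begin{proof}
\emph{Step 1: the strong coupling limit.} Let $H$ be the hyperplane of vectors in $\mathbb R^N$ with zero sum. For $k\in\mathbb Z^N\cap H$, write
\[
x_i=m_x+2\pi k_i+\theta_i,\qquad\theta\in H,\qquad\varepsilon=1/c,\qquad p=2\pi b\varepsilon k .
\]
With $P_i(\theta)=\sum_ja_{ij}\sin(\theta_j-\theta_i)$ and $Y=N^{-1}\sum_j\sin y_j$, Equation~(\ref{net}) becomes
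\begin{align}
\varepsilon\dot\theta_i&=P_i(\theta)-p_i+\varepsilon(-b\theta_i+\sin y_i-Y),\label{fast}\\
\dot m_x&=-bm_x+Y,\qquad\dot y_i=-by_i+\sin z_i,\qquad\dot z_i=-bz_i+\sin(m_x+\theta_i).\label{slow}
\end{align}
The label $k$ enters only through $p$, which we treat as a continuous parameter in $H$.

Choose $\theta^*\in H$ with $\lfloor N/2\rfloor$ entries equal to $\varphi$, the same number equal to $-\varphi$, and one zero entry if $N$ is odd. Consider Equation~(\ref{slow}) with $\theta=\theta^*$. The subspace on which oscillators with equal $\theta_i^*$ coincide is invariant. On it, in the mean and difference variables of the two large groups, the system is the frozen case with $\xi=\varphi$. The weight is $w=0$ for even $N$ and $w=1/N\le1/3$ for odd $N$. Differences within a group obey a triangular linearized system with diagonal $-b$. Hence an exponentially stable cycle of the frozen case is exponentially stable for Equation~(\ref{slow}) with $\theta=\theta^*$.

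\emph{Step 2: a Hopf point.} Parametrize the equilibria by $\eta\in[\pi/2,3\pi/4]$, taking $\zeta=\arcsin(b\eta)$ and $\varphi=\arcsin(b\zeta)$. For $b\le1/5$,
\[
\zeta<0.5,\quad\cos\zeta>0.88,\quad\sin\varphi<0.1,\quad\cos^2\varphi>0.99,\quad
0<\frac{d\zeta}{d\eta}<0.23,\quad0<\frac{d\varphi}{d\eta}<0.05 .
\]
It follows that $\cos\varphi\cos\zeta\sin\eta>0.61$ and
\[
\frac{d\Gamma}{d\eta}<-0.61+0.71\,(0.48\times0.23+0.1\times0.05)<-0.5 .
\]
At $\eta=\pi/2$ we have $g=w\ge0$. At $\eta=3\pi/4$ we have $\Gamma<-0.61$, so $g<1/3-(2/3)(0.61)<-0.07<-8b^3$. Thus $g=-8b^3$ at a unique point $\eta_H\in(\pi/2,3\pi/4)$. The real part $|g|^{1/3}/2-b$ of the critical pair increases there with nonzero speed.

\emph{Step 3: the bifurcation is supercritical.} Put $\beta=1+2\sqrt3\,i$, so that $b+2i\omega=b\beta$. Using $\sin\varphi=b\zeta$ and $\sin\zeta=b\eta$, Equation~(\ref{delta}) gives
\begin{equation}
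\begin{aligned}
\delta_z^{(0)}&=-\zeta,&\qquad\delta_y^{(0)}&=-\eta\,(\zeta\cot\zeta+\rho_z^2),\\
\delta_z^{(2)}&=-\frac{\zeta}{2\beta},&\delta_y^{(2)}&=-\eta\Big(\frac{\zeta\cot\zeta}{2\beta^2}+\frac{\rho_z^2e^{-2i\pi/3}}{2\beta}\Big).
\end{aligned}
\label{second}
\end{equation}
We also have
\[
\operatorname{Re}\Big[e^{i\pi/3}\Big(1+\frac{e^{2i\pi/3}}{2\beta}\Big)\Big]=\frac6{13},\qquad
\operatorname{Re}\Big[e^{i\pi/3}\Big(1+\frac{e^{4i\pi/3}}{2\beta^2}\Big)\Big]=\frac{315}{676}.
\]
Therefore
\begin{equation}
L=-\frac{1+\rho_z^2+\rho_y^2}{4}+\frac6{13}\big(\zeta\tan\zeta+\rho_z^2\,\eta\tan\eta\big)+\frac{315}{676}\,\zeta\cot\zeta\;\eta\tan\eta .
\label{L}
\end{equation}
On $(\pi/2,3\pi/4]$ the function $\eta\tan\eta$ increases, so it is at most $-3\pi/4$. In particular the last term of Equation~(\ref{L}) is negative. Moreover
\[
\rho^2-\rho_z^2=\frac{\zeta^2}{4},\qquad
\rho^4-\rho_y^2\le\rho^4(\sin^2\varphi+\sin^2\zeta)=\frac{\rho^2(\zeta^2+\eta^2)}{4}.
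\]
Since $\rho\ge5/2$, we obtain
\[
L-L_0\le\frac{\zeta^2}{16}+\frac{\rho^2(\zeta^2+\eta^2)}{16}+\frac6{13}\Big(\zeta\tan\zeta-0.99\,\frac{3\pi}{4}\rho^2\Big)<0.15-0.7\rho^2<0 .
\]
Now $\kappa=1-w/g\ge1$, so $\kappa L+(1-\kappa)L_0=L_0+\kappa(L-L_0)<0$. By Lemma~\ref{hopf}, an exponentially stable cycle of small amplitude $a>0$ exists for $\eta$ slightly above $\eta_H$.

\emph{Step 4: chirality in the limit, for $N=2$.} In terms of the phase $\vartheta$, the first oscillator traces the curve
\[
X=\text{const}+aE+a^2F+O(a^3),\qquad E=qe^{i\vartheta}+\text{c.c.},\qquad F=\delta^{(2)}e^{2i\vartheta}+\text{c.c.},
\]
where $q$ and $\delta^{(2)}$ are now read as vectors in $\mathbb C^3$. The error estimate holds with three derivatives. The vector $\nu=(1,1/\rho_y,-1/\rho_z)$ satisfies $\nu\cdot q=0$, so it is normal to the nondegenerate ellipse $E$. Hence $E'\times E''=\mu\nu$ with a constant $\mu\ne0$.

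In Equation~(\ref{torsion}) we may replace $X'''$ by $X'''+X'=-3a^2F'+O(a^3)$. This gives
\[
\mathcal T=-\frac{3a}{\mu|\nu|^2}\oint(\nu\cdot F')\,|E'|\,d\vartheta+O(a^2).
\]
By Equation~(\ref{q}),
\[
q\cdot q=(\rho_y^2-1)e^{2i\pi/3}+(\rho_z^2-1)e^{4i\pi/3}.
\]
Here $\rho_z>1$ and $\rho_y^2>4\rho_z^2$, because $\rho\cos\zeta>2$. So $q\cdot q\ne0$, and its argument $\alpha$ lies in $(120^\circ,134^\circ)$.

The speed $|E'|=\big(2|q|^2-2|q\cdot q|\cos(2\vartheta+\alpha)\big)^{1/2}$ is a strictly decreasing function of $\cos(2\vartheta+\alpha)$. Thus $\oint|E'|e^{2i\vartheta}d\vartheta=-Ce^{-i\alpha}$ with $C>0$, and
\[
\oint(\nu\cdot F')\,|E'|\,d\vartheta=4C\operatorname{Im}\big[(\nu\cdot\delta^{(2)})e^{-i\alpha}\big].
\]
From Equation~(\ref{second}) and $\eta/\rho_y=2\tan\zeta/\rho_z$,
\[
2\beta\rho_z\,\nu\cdot\delta^{(2)}=\zeta\,\frac{11+4\sqrt3\,i}{13}+2\rho_z^2\tan\zeta\;e^{i\pi/3}.
\]
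The argument of the right side lies in $(32^\circ,60^\circ)$, and $\arg\beta\in(73^\circ,74^\circ)$. Hence $\arg(\nu\cdot\delta^{(2)})-\alpha\in(-176^\circ,-133^\circ)$. The imaginary part above is nonzero, so $\mathcal T\ne0$ for small $a$.

For each $N$ we now fix $\eta>\eta_H$ so close to $\eta_H$ that the conclusions of Step 3, and of Step 4 if $N=2$, hold.

\emph{Step 5: finite coupling.} The entries of $\theta^*$ differ by at most $2\varphi<0.21$. So $-DP(\theta^*)$ is the Laplacian of a connected graph with positive weights $a_{ij}\cos(\theta_j^*-\theta_i^*)$, and it is positive definite on $H$. Consequently $P$ has a smooth local inverse near $p^*=P(\theta^*)$. The manifold $\theta=P^{-1}(p)$ consists of exponentially attracting equilibria of the fast equation~(\ref{fast}) at $\varepsilon=0$.

Adjoin $\dot p=0$ and apply Fenichel's theorem \cite{fenichel}. It states that a compact piece of such a manifold persists for small $\varepsilon$ as a locally invariant graph over the slow variables. The graph has any prescribed finite smoothness, jointly in $\varepsilon$, and a neighbourhood of fixed size is foliated by exponentially contracting stable fibres.

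On this graph the slow vector field depends smoothly on $(p,\varepsilon)$. At $(p^*,0)$ it is Equation~(\ref{slow}) with $\theta=\theta^*$. The cycle of Step 3 is exponentially stable, so the implicit function theorem continues it to all $|p-p^*|<r$ and $0<\varepsilon<\varepsilon_0$, for some $r,\varepsilon_0>0$. The continued cycle is exponentially stable in the full system. After decreasing $r$ and $\varepsilon_0$, it attracts a fixed open neighbourhood $U$ of the limiting cycle in the variables $(\theta,m_x,y,z)$, and $|\theta_i-\theta_j|<1/4$ along it.

The admissible values $p=2\pi b\varepsilon k$ form a lattice in $H$ with spacing proportional to $\varepsilon$. The ball $|p-p^*|<r$ contains at least a constant times $\varepsilon^{-(N-1)}$ of them. Different labels give different cycles, and we may discard $k=0$. This proves (i).

Each basin contains a translate of $U$. These translates lie in $K_c$ when $U$ and $r$ are small, because $|p_i^*|<D_i$ and $\eta,\zeta<1/b$. The basins are disjoint and $K_c$ has volume $O(c^{N-1})$, which proves (ii).

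For $N=2$, the map $S$ fixes $k$ and $\theta$. The limiting cycle is $S$-invariant by uniqueness in the Hopf theorem, so we may take $U$ to be $S$-invariant. The continued cycle is the only cycle in $U$, so it too is $S$-invariant. Since $S^2$ is the identity, $S$ acts on it as a time shift by $0$ or $T/2$. A zero shift would force $m\equiv0$, which is false. Hence $X_2(t)=-X_1(t+T/2)$.

Finally, up to translation the loop $X_1$ converges in $C^3$ to the loop of Step 4 as $(p,\varepsilon)\to(p^*,0)$. So $\mathcal T\ne0$ for small $r$ and $\varepsilon_0$. The inversion $X\mapsto-X$ is a reflection followed by a rotation, so it reverses $\mathcal T$. This proves (iii).
\end{proof}

\subsection{Moderate nonlinear coupling with $b=0.18$}

Stable swirling also occurs within the range of couplings simulated in \cite{vg}.

\begin{theorem}\label{explicit}
Let $b=0.18$. There is $c_H\in(0.71,0.73)$ such that, for all $c<c_H$ close enough to $c_H$, the pair has an exponentially stable limit cycle with $x_1-x_2\in(11.9,12)$ and $X_2(t)=-X_1(t+T/2)$.
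\end{theorem}

\begin{proof}
For $\sigma\in[1.63,1.64]$, Equation~(\ref{eq}) is solved by
\[
\zeta=-\sigma,\quad\varphi=\arcsin(b\sigma),\quad\xi=2\pi-\varphi,\quad\eta=-\frac{\sin\sigma}{b},\quad c=\frac{b\xi-\sin\eta}{\sin2\varphi}.
\]
Both $\varphi$ and $\eta$ increase with $\sigma$, and $dc/d\sigma<0$. The quantities in the following table are monotone in $\sigma$, and their end values are shown rounded.
\[
\begin{array}{c|cccccccc}
\sigma&\sin\xi&\cos\xi&\sin\eta&\cos\eta&\cos\zeta&c&A&\Gamma\\\hline
1.63&-0.2934&0.9560&0.6723&0.7402&-0.0592&0.722&1.375&-0.0419\\
1.64&-0.2952&0.9554&0.6750&0.7378&-0.0691&0.713&1.357&-0.0487
\end{array}
\]
For $\Gamma$, monotonicity follows from $d\Gamma/d\sigma<-0.70+0.07\times0.45<0$. So $\Gamma$ crosses $-8b^3=-0.046656$ transversally, at a coupling $c_H\in(0.71,0.73)$. The polynomial $(\lambda+A)(\lambda+b)^2+8b^3$ is stable, since its Routh--Hurwitz condition $2b(A+b)^2>8b^3$ holds for $A>b$. It remains to show that $L<0$ in the free case.

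At the crossing, $0.0658<-\cos\zeta<0.0663$, and
\[
-0.31<t_x<0,\quad0<t_y<0.92,\quad15<t_z<15.2,\quad|q_y|^2<0.24,\quad7.04<|q_z|^2<7.06 .
\]
Put $B=b+in\omega$, $A_n=A+in\omega$ and $\Delta=A_nB^2+8b^3$. The solution of Equation~(\ref{delta}) is
\begin{align*}
\Delta\,\delta_x&=B^2r_x+B\cos\eta\;r_y+\cos\eta\cos\zeta\;r_z,\\
\Delta\,\delta_y&=\cos\xi\cos\zeta\;r_x+A_nB\,r_y+A_n\cos\zeta\;r_z,\\
\Delta\,\delta_z&=B\cos\xi\;r_x+\cos\xi\cos\eta\;r_y+A_nB\,r_z .
\end{align*}
For $n=0$ we have $0.0906<\Delta<0.0913$, $-0.163<r_x<0$, $7.02<r_y<7.06$ and $0<r_z<0.3$. Hence
\[
\delta_x^{(0)}<11,\qquad\delta_y^{(0)}>0,\qquad\delta_z^{(0)}>53 .
\]
For $n=2$ we have $|B|^2=0.4212$, $1.49<|A_2|<1.52$ and $|\Delta|>0.58$. Also $|r_x|<0.082$, $|r_y|<3.53$ and $|r_z|<0.15$. Hence
\[
|\delta_x^{(2)}|<4,\qquad|\delta_y^{(2)}|<7,\qquad|\delta_z^{(2)}|<5 .
\]
Therefore
\[
L<-\tfrac12(15\times53-0.31\times11)+(0.31\times4+0.92\times7+15.2\times5)<-300 .
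\]
A stable cycle is born as $\sigma$ increases, that is, as $c$ decreases through $c_H$. On it $x_1-x_2$ is close to $2\xi\approx11.97$. The symmetry follows from uniqueness, as in Step 5 above.
\end{proof}

\section{\label{sc5}Results and Discussions}

The two couplings have the same linearization on the synchronization manifold, so the transverse Lyapunov exponent cannot distinguish them. Their global behaviour at strong coupling is opposite. Linear coupling eventually synchronizes every initial state. Sinusoidal coupling divides the phase space of the pair into about $2c/(\pi b)$ trapping regions, and CS is possible in only one of them. The thresholds of \cite{vg} concern the trajectories sampled there, so they do not conflict with Theorems~\ref{lin} and \ref{sin}, which concern all trajectories.

Two conclusions of \cite{vg} do need revision. The linearly coupled pair is multistable at some couplings above the numerical CS threshold. Also, space lag at $b=0.18$ is not always transient. It is permanent on an open set of initial states for every $c>1+3\pi b/4\approx1.424$ by Theorem~\ref{index}, and on a stable cycle near $c=0.72$ by Theorem~\ref{explicit}.

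Theorem~\ref{index}(iii) shows why a lagged pair need not move like a synchronized one. In the strong coupling limit an even index reproduces the Thomas flow, while an odd index reverses the sign of its feedback loop. The origin of the reversed flow has eigenvalues given by $(\lambda+b)^3=-1$, so it has an oscillatory instability for $b<1/2$. This suggests a reason why limit cycles were seen beside chaotic CS in \cite{vg}, although it does not prove that explanation.

If the variables are read as velocities, as in \cite{vg}, a nonzero lag index keeps the relative velocity $x_1-x_2$ at one sign and of size greater than $\pi/2$. The distance between the particles then grows linearly in time. Their relative transport is ballistic rather than diffusive.

The results have limits. The constants $\gamma$ and $c_0$ are not computed, and $\gamma$ may be small. The cycles constructed here have small amplitude, and for the pair they lie near $d_x=\pi k$ with $k$ even. We have not identified them with the particular loops plotted in \cite{vg} at $c=0.7$. We prove nothing about the lifetimes of chaotic transients or about the time-lag windows reported there.

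\section{\label{sc6}Conclusion}

Spatially separated swirling is a provable and abundant state of sinusoidally coupled Thomas oscillators. For $b\le1/5$ and strong coupling, every connected network has at least $\gamma c^{N-1}$ stable cycles of this kind, and together they attract a fixed fraction of the initial states in $K_c$. For a pair these cycles consist of two chiral mirror-image loops, and their combined basin eventually exceeds that of complete synchronization. For both couplings, a pair synchronizes from every initial state exactly when it has no nonzero antisymmetric equilibrium.

\end{document}
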